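% Claude. Autonomous unpublished manuscript
\documentstyle{amsppt}
\magnification1200
\pagewidth{130mm}
\pageheight{204mm}
\TagsOnRight
\loadbold
\nologo
\let\le\leqslant
\let\ge\geqslant
\redefine\d{\roman d}
\redefine\Re{\operatorname{Re}}
\define\bh{\boldkey h}
%==================================================
\topmatter
\title
Zudilin's multiple-integral identity \\
via integration by parts
\endtitle
\endtopmatter
\rightheadtext{Zudilin's identity via integration by parts}
%==================================================
\document

This note gives a short self-contained proof of W.~Zudilin's
identity~\cite{Zu} between the very-well-poised series
$$
F_{k+2}(\bh)
:=\sum_{\mu=0}^\infty(-1)^{(k+1)\mu}(h_0+2\mu)
\prod_{j=0}^{k+2}\frac{\Gamma(h_j+\mu)}{\Gamma(1+h_0-h_j+\mu)}
\tag1
$$
and the $k$-fold integral
$$
J(\bh):=\idotsint\limits_{[0,1]^k}
\frac{\prod_{j=1}^kx_j^{h_{j+1}-1}(1-x_j)^{h_0-h_{j+1}-h_{j+2}}}
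{Q_k(x_1,\dots,x_k)^{h_1}}\,\d x_1\dotsb\d x_k.
\tag2
$$
Here $\bh=(h_0;h_1,\dots,h_{k+2})$ is a set of complex parameters,
$Q_0:=1$, and
$$
Q_k(x_1,\dots,x_k):=1-x_1Q_{k-1}(x_2,\dots,x_k)
=\sum_{j=0}^k(-1)^jx_1\dotsb x_j.
\tag3
$$

\proclaim{Theorem \cite{Zu}}
Let $k\ge1$. Then
$$
\frac{\prod_{j=1}^{k+1}\Gamma(1+h_0-h_j-h_{j+1})}
{\Gamma(h_1)\,\Gamma(h_{k+2})}\cdot F_{k+2}(\bh)=J(\bh)
\tag4
$$
under the conditions
$$
\gather
(k+1)(1+\Re h_0)>2\sum_{j=1}^{k+2}\Re h_j,
\tag5
\\
\Re(1+h_0-h_{j+1})>\Re h_j>0
\qquad\text{for}\quad j=2,\dots,k+1.
\tag6
\endgather
$$
\endproclaim

\remark{Remark}
For $j=1$ and $j=k+2$ we read $\Gamma(h_j+\mu)/\Gamma(h_j)$ as
$(h_j)_\mu=h_j(h_j+1)\dotsb(h_j+\mu-1)$, so the hypothesis
$h_1,h_{k+2}\ne0,-1,-2,\dots$ of~\cite{Zu} is not needed.
The left-hand side of~\thetag{4} is treated as a meromorphic
function of~$h_0$. Conditions~\thetag{5} and~\thetag{6} do not always
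make the integral converge (convergence always means absolute convergence).
We prove~\thetag{4} wherever it does converge; at the remaining
points, \thetag{4} is proved for the meromorphic continuation
of the integral in~$h_0$. An explicit criterion separating
the two cases is given at the end of the note.
\endremark

\smallskip
For $h_0=3n+2$ and $h_1=\dots=h_{k+2}=n+1$ the integrals~\thetag{2}
are those of Vasilyev, and \thetag{4} gave the first proof that,
for every $k\ge2$, they are linear forms in~$1$ and zeta values
of one parity; see~\cite{FR} for other approaches to that corollary.
We know of two earlier proofs of the identity itself.
Zudilin~\cite{Zu} argues by induction on~$k$. He starts from Dougall's
${}_5F_4$ sum, converts both sides into Barnes integrals,
and evaluates a double contour integral.
C.~Krattenthaler and T.~Rivoal~\cite{KR}, who also assume
$\Re(1+h_0-h_2-h_3)\ge\Re h_1$, expand~\thetag{2} into a multiple series.
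They identify it through limiting cases of Andrews's multiple
extension of Whipple's transformation, justifying the limits
by a study of the convergence of multiple series.
Both proofs distinguish even and odd~$k$.

The proof below keeps $k$ fixed and ignores its parity.
It uses no Barnes integral, no multiple series, and no hypergeometric
summation or transformation; the only evaluation required is Euler's
beta integral. Put
$$
\bh':=(h_0;h_1+1,h_2,\dots,h_{k+2}),
\qquad
\bh'':=(h_0+2;h_1+1,\dots,h_{k+2}+1).
$$
We show that, for negative integers~$h_1$, both sides of~\thetag{4} satisfy
$$
(h_0-h_1)f(\bh)=(h_0-h_1-h_2)f(\bh')+(-1)^kh_{k+2}f(\bh'').
\tag7
$$
This reduces the terminating case to $h_1=0$, where the series
has one term and the variables in the integral separate.
The general case then follows from the bounded form of Carlson's theorem.

The techniques are classical. Proving a terminating identity
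and extending it by Carlson's theorem is the method
of~\cite{B, Chapter~5}. Termwise contiguous relations of the kind
used in Lemma~2 are well known; V.~J.~W.~Guo and J.~Zeng~\cite{GZ}
base inductive proofs of well-poised $q$-series identities on them.
Integrating a derivative to get a recursion for a multiple beta-type
integral is the device of K.~Aomoto's proof~\cite{A} of Selberg's formula.
The step that we have not found in the literature is Lemma~1,
a direct derivation of~\thetag{7} for the integrals~\thetag{2}
in every dimension.

\proclaim{Lemma 1}
If \thetag{6} holds and $h_1$ is a negative integer,
then $f=J$ satisfies~\thetag{7}.
\endproclaim

\demo{Proof}
Write $Q=Q_k$ and $\partial_j=\partial/\partial x_j$, and let $w$ be
the numerator in~\thetag{2}. Set
$$
p_j:=(-1)^jx_1\dotsb x_j,
\qquad
T_j:=p_j+\dots+p_k,
\qquad
v_j:=p_{j-1}x_j(1-x_j),
$$
so that $p_0=1$, $T_0=Q$, $T_1=Q-1$, and $T_{k+1}=0$.
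We have $x_j\partial_jQ=T_j$ and $p_{j-1}x_j=-p_j$.
Hence, for $j=1,\dots,k$,
$$
\align
v_j\,\partial_jQ
&=(p_{j-1}+p_j)T_j=T_{j-1}T_j-T_jT_{j+1},
\\
w^{-1}\partial_j(v_jw)
&=p_{j-1}\bigl(h_{j+1}-(1+h_0-h_{j+2})x_j\bigr)
\\
&=h_{j+1}p_{j-1}-h_{j+2}p_j+(1+h_0)p_j.
\endalign
$$
Summation over~$j$ telescopes and gives, respectively,
$$
Q(Q-1)
\qquad\text{and}\qquad
h_2-h_{k+2}p_k+(1+h_0)(Q-1).
$$
By the product rule,
$$
\align
&\sum_{j=1}^k\partial_j\bigl(v_jwQ^{-h_1-1}\bigr)
\\ &\qquad
=wQ^{-h_1-1}\bigl((h_0-h_1)Q-(h_0-h_1-h_2)-h_{k+2}p_k\bigr).
\tag8
\endalign
$$
Integrate this over the cube. Since $Q^{-h_1-1}$ is a polynomial,
each summand on the left is $w$ times a polynomial, and so is integrable.
Its integral is zero, because by~\thetag{6} the function $v_jw$ vanishes
at $x_j=0$ and $x_j=1$. The shift $\bh\mapsto\bh'$ preserves~$w$,
while $\bh\mapsto\bh''$ multiplies it by $x_1\dotsb x_k=(-1)^kp_k$.
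Thus the vanishing of the integral of the right-hand side
is exactly~\thetag{7}.
\enddemo

Denote the left-hand side of~\thetag{4} by
$S(\bh)=\sum_{\mu\ge0}t_\mu(\bh)$, where
$$
\align
t_\mu(\bh)
&=(-1)^{(k+1)\mu}\,\frac{(h_0+2\mu)\,\Gamma(h_0+\mu)}{\mu!}
\prod_{j=1}^{k+1}\Gamma(1+h_0-h_j-h_{j+1})
\\ &\qquad\times
\frac{(h_1)_\mu\,(h_{k+2})_\mu\prod_{j=2}^{k+1}\Gamma(h_j+\mu)}
{\prod_{j=1}^{k+2}\Gamma(1+h_0-h_j+\mu)}.
\tag9
\endalign
$$

\proclaim{Lemma 2}
If \thetag{6} holds, $\Re h_0>\Re h_2$, and
$h_1\in\{0,-1,-2,\dots\}$, then $S(\bh)=J(\bh)$.
\endproclaim

\demo{Proof}
The series terminates, and every gamma function in the numerator
of~\thetag{9} has an argument with positive real part.
We use induction on~$-h_1$.
For $h_1=0$ only $t_0$ survives, while \thetag{2} is a product
of beta integrals. Both sides are equal to
$$
\prod_{j=2}^{k+1}
\frac{\Gamma(h_j)\,\Gamma(1+h_0-h_j-h_{j+1})}{\Gamma(1+h_0-h_{j+1})}.
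$$
Let $h_1<0$. With $t_{-1}:=0$, we read off from~\thetag{9} that
$$
\align
h_1(h_0-h_1-h_2)\,t_\mu(\bh')
&=(h_1+\mu)(h_0-h_1+\mu)\,t_\mu(\bh),
\\
(-1)^kh_1h_{k+2}\,t_{\mu-1}(\bh'')
&=-\mu(h_0+\mu)\,t_\mu(\bh).
\endalign
$$
The right-hand sides add up to $h_1(h_0-h_1)\,t_\mu(\bh)$.
Summing over~$\mu$ and dividing by~$h_1$, we obtain~\thetag{7} for $f=S$.
The sets $\bh'$ and~$\bh''$ again satisfy the hypotheses of the lemma,
so $S=J$ at both of them by induction.
As $h_0-h_1\ne0$, Lemma~1 gives $S(\bh)=J(\bh)$.
\enddemo

The next statement is the bounded case of Carlson's theorem
(cf\.~\cite{AAR, Section~2.8}). We include a standard proof.

\proclaim{Lemma 3}
Let $m>0$. A function $g$ that is holomorphic and bounded for $\Re z<m$
and vanishes at $z=-1,-2,\dots$ is identically zero.
\endproclaim

\demo{Proof}
Let $|g|\le M$. The modulus of $B_N(z):=\prod_{n=1}^N(n+z)/(n-z)$
equals~$1$ on the imaginary axis and tends to~$1$ at infinity.
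The maximum principle, applied to the holomorphic function $g/B_N$,
gives $|g|\le M|B_N|$ for $\Re z\le0$.
On the interval $-1<z<0$ we have $B_N(z)\to0$ as $N\to\infty$,
because the harmonic series diverges.
So $g$ vanishes on this interval, and hence everywhere.
\enddemo

\demo{Proof of Theorem}
Fix $h_1,\dots,h_{k+2}$ and a number $m>\max\{0,\Re h_1\}$.
Suppose first that $h_0$ is real and
$$
h_0>2m+2\sum_{j=2}^{k+2}|h_j|.
\tag10
$$
Put $\bh_z:=(h_0;z,h_2,\dots,h_{k+2})$. We claim that $J(\bh_z)$
and $S(\bh_z)$ are holomorphic and bounded for $\Re z<m$.

By induction from~\thetag{3} we have $1-x_1\le Q_k\le1$ on the cube.
Therefore the integrand of $J(\bh_z)$ is dominated by $|w|(1-x_1)^{-m}$,
which is integrable by~\thetag{6} and~\thetag{10}.
This proves the claim for~$J$. For the series, write
$$
t_\mu(\bh_z)
=c_\mu\cdot\frac{\Gamma(h_2)\,\Gamma(1+h_0-h_2-z)}{\Gamma(1+h_0-z)}
\cdot\prod_{n=0}^{\mu-1}\frac{z+n}{1+h_0+n-z}
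$$
with $c_\mu$ independent of~$z$. The gamma quotient equals
$\int_0^1x^{h_2-1}(1-x)^{h_0-h_2-z}\,\d x$,
so its modulus is at most $1/\Re h_2$.
Each factor of the last product has modulus at most~$1$, since
$\Re z<(1+h_0)/2$ puts $z$ closer to~$-n$ than to $1+h_0+n$.
Finally, the asymptotic formula
$\Gamma(a+\mu)/\Gamma(b+\mu)\sim\mu^{a-b}$ gives
$$
c_\mu=O(\mu^{-1-\delta}),
\qquad
\delta=k(1+h_0)-2\sum_{j=2}^{k+2}\Re h_j>0.
$$
Thus $\sum|c_\mu|<\infty$, and the claim follows for~$S$.

By Lemma~2, the difference $S(\bh_z)-J(\bh_z)$ vanishes
at $z=-1,-2,\dots$\,. By Lemma~3 it vanishes at $z=h_1$.
This proves~\thetag{4} on the real ray~\thetag{10}.

It remains to vary the single parameter~$h_0$ over the open right
half-plane~$H$ defined by~\thetag{5} and~\thetag{6}.
The same asymptotic formula gives, locally uniformly in~$h_0$,
$$
t_\mu(\bh)=O(\mu^{-1-\eta}),
\qquad
\eta=(k+1)(1+\Re h_0)-2\sum_{j=1}^{k+2}\Re h_j>0,
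$$
as $\mu\to\infty$. Hence $S$ is meromorphic in~$H$.
In~\thetag{2}, the parameter~$h_0$ occurs only in the factor
$\prod_j(1-x_j)^{h_0}$, whose modulus decreases as $\Re h_0$ grows.
So if the integral converges at a point $h_0^*\in H$, then by dominated
convergence it is continuous for $\Re h_0\ge\Re h_0^*$ and holomorphic
for $\Re h_0>\Re h_0^*$. As $S=J$ on a real ray, the identity theorem
gives $S=J$ for $\Re h_0>\Re h_0^*$. Letting $h_0\to h_0^*$,
we see that $S$ has no pole at~$h_0^*$ and that \thetag{4} holds there.
In particular, $S$ is the meromorphic continuation of~$J$
to the whole of~$H$, which finishes the proof.
\enddemo

We close with the convergence criterion, which was not needed above.
Assume~\thetag{5} and~\thetag{6}. For $k=1$, \thetag{2} is a convergent
beta integral, and \thetag{4} yields Dougall's ${}_5F_4$ sum
as a by-product. For $k\ge2$, {\it the integral converges if and only if}
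$$
\Re(1+h_0-h_1-h_2)>0.
\tag11
$$
This is a real restriction: $k=2$ and $\bh=(2;\frac52,1,1,-\frac12)$
satisfy \thetag{5} and~\thetag{6}, but not~\thetag{11}.

To verify the criterion we may take all parameters real.
If \thetag{11} fails, then $h_1>0$. Since $Q_k\le(1-x_1)+x_2$,
the integrand near $x_1=1$, $x_2=0$ is bounded below by a positive
function homogeneous in $(1-x_1,x_2)$ of degree $h_0-h_1-h_2-1\le-2$,
and the integral diverges. Suppose that \thetag{11} holds.
Condition~\thetag{6} gives $h_0>-1$, so by~\thetag{9} the function~$S$
is regular at~$h_0$ and at all larger real values of this parameter.
As a function of~$h_0$, the integral~\thetag{2} is the Laplace
transform of a positive measure in the variable $-\sum_j\log(1-x_j)$.
By Landau's theorem \cite{W, Chapter~II, Section~5}, such a transform
is singular at its abscissa of convergence whenever that abscissa
is finite. The abscissa therefore lies strictly to the left of~$h_0$,
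and the integral converges.

%==================================================
\Refs
\widestnumber\key{AAR}

\ref\key AAR
\by G.~E.~Andrews, R.~Askey, and R.~Roy
\book Special functions
\publ Cambridge Univ. Press \publaddr Cambridge \yr1999
\endref

\ref\key A
\by K.~Aomoto
\paper Jacobi polynomials associated with Selberg integrals
\jour SIAM J. Math. Anal. \vol18 \yr1987 \pages545--549
\endref

\ref\key B
\by W.~N.~Bailey
\book Generalized hypergeometric series
\publ Cambridge Univ. Press \publaddr Cambridge \yr1935
\endref

\ref\key FR
\by S.~Fischler and T.~Rivoal
\paper Multiple zeta values, Pad\'e approximation and Vasilyev's conjecture
\jour Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \vol15 \yr2016 \pages1--24
\finalinfo E-print {\tt arXiv:1309.2534}
\endref

\ref\key GZ
\by V.~J.~W.~Guo and J.~Zeng
\paper Short proofs of summation and transformation formulas
for basic hypergeometric series
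\jour J. Math. Anal. Appl. \vol327 \yr2007 \pages310--325
\finalinfo E-print {\tt math/0512571}
\endref

\ref\key KR
\by C.~Krattenthaler and T.~Rivoal
\paper An identity of Andrews, multiple integrals,
and very-well-poised hypergeometric series
\jour Ramanujan J. \vol13 \yr2007 \pages203--219
\finalinfo E-print {\tt math/0312148}
\endref

\ref\key W
\by D.~V.~Widder
\book The Laplace transform
\publ Princeton Univ. Press \publaddr Princeton \yr1941
\endref

\ref\key Zu
\by W.~Zudilin
\paper Multiple-integral representations of very-well-poised
hypergeometric series
\jour E-print {\tt math.CA/0206177} \yr2002
\endref

\endRefs
\enddocument
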